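\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\N}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cov}{\operatorname{cov}}

\title{Negative Control of Homophily in Dyadic Peer Effect Analysis\\ without a Model for Tie Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent homophily can make the traits of two connected individuals move together when neither influences the other. Liu and Tchetgen Tchetgen showed that a single negative control exposure can remove this bias from dyadic data, given a logit model for tie formation, a location shift condition on the latent trait, and the probability that a pair forms no tie. We dispense with all three. In their additive outcome model, the contagion effect is identified with no model for ties if the residual is independent of the latent trait and the control within each exposure group, the trait is light tailed and overlaps across the groups, and the control is relevant. Counterexamples show that none of these conditions can be dropped and that the tail exponent is optimal. We give a two-stage least squares procedure with an explicit bias bound. Its asymptotic bias is zero for low-rank networks such as block models, and for these networks we also identify effects that are not additive.
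\end{abstract}

\section{Introduction}

A central question in the study of social networks is whether a trait passes from one person to another. \citet{christakis2007}, for example, reported that obesity spreads among friends and relatives in the Framingham Heart Study. Such findings are hard to interpret because people tend to form ties with others who resemble them. \citet{shalizi2011} showed that when the resemblance is in unmeasured traits, this homophily is generically confounded with contagion.

Several remedies have been developed. \citet{omalley2014} used genes as instrumental variables. \citet{mcfowland2023} adjusted for latent positions estimated from the whole network, and \citet{clark2026} gave sensitivity bounds. \citet{liu2020}, hereafter LT, used a negative control exposure, that is, a variable related to the latent source of homophily that has no effect on the outcome. Their main result writes the outcome regression as the causal effect plus a linear combination of tie probabilities. It rests on a logit model for ties and on a location shift condition for the latent trait. To use it, one also needs the probability of forming no tie, although such pairs are never sampled. Building on \citet{miao2018}, \citet{egami2024} avoided these restrictions by adding a negative control outcome. They observed that the methods based on one type of control need much stronger assumptions.

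Outside the network setting, identification from one proxy has been obtained when the proxy is a suitable control outcome \citep{park2024}, when its error mechanism is known \citep{vollmer2026}, and when all structural equations are linear and the confounder is not Gaussian \citep{kivva2023}. Without such restrictions, bounds are available \citep{ghassami2023}. \citet{wang2024} need no proxy. They identify an effect from extreme quantiles when the outcome has a light-tailed additive error that is shared by all exposure levels.

In this paper, we show that one negative control exposure identifies the contagion effect with no model for ties, no location shift condition and no information on unconnected pairs. We model neither the exposure nor the control. The outcome residual may be heavy tailed, and its distribution may change arbitrarily with the exposure. The main price is that this residual must be independent of the latent trait and the control within exposure groups, where LT restrict only its mean. We prove that this price cannot simply be waived. We also show that, for a light-tailed trait in the causal diagram of LT, their conditions hold only if there is no homophily bias to correct. For the multinomial logistic specification on which they focus, with a continuous control, we remove the location shift condition without adding any assumption on the residual.

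Section \ref{sec:prelim} sets out notation and recalls the result of LT. Section \ref{sec:main} contains the identification results and the regression estimator. Section \ref{sec:models} applies them to two classes of tie formation models, and Section \ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

A dyad consists of an alter, indexed by 1, and an ego, indexed by 2. The nameship type $S$ equals 0 if neither names the other as a contact, 1 or 2 if only the ego or only the alter does so, and 3 if both do. Only dyads with $S\geq1$ are sampled. Let $A\in\{0,1\}$ be the alter's baseline trait, $Y$ the ego's trait at follow-up, $C$ the baseline covariates, and $Z$ the negative control exposure. In the Framingham analysis of LT, $Z$ is the alter's body mass index at follow-up. The latent traits of the two individuals are $U_1$ and $U_2$. We write $Y(a)$ for the potential outcomes and assume $Y=Y(A)$. The target is the contagion effect $E\{Y(1)-Y(0)\mid S=s,C=c\}$. We maintain the following condition, which combines Assumptions 2--4 of LT.

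\begin{assumption}\label{a:nc}
$Z$ has no causal effect on $Y$, and $Y(a)\indep(A,Z)\mid C,S,U_2$ for $a=0,1$.
\end{assumption}

The additive outcome model of LT, stated for potential outcomes, is
\begin{equation}\label{eq:Y}
E\{Y(a)\mid S=s,C,U_2\}=U_2+b^s(a,C)+\tau^s(C),\qquad b^s(0,C)=0,
\end{equation}
so that the target equals $b^s(1,c)$. They further assume that
\begin{gather}
\log\frac{\Pr(S=s\mid A,C,Z,U_2)}{\Pr(S=0\mid A,C,Z,U_2)}=\alpha^sU_2+\gamma^s(A,C,Z),\label{eq:S}\\
E(U_2\mid A,C,Z)=E(U_2\mid C),\label{eq:mean}\\
U_2-E(U_2\mid S,A,C,Z)\ \indep\ (A,Z)\mid S,C.\label{eq:shift}
\end{gather}
Their Proposition 1 then gives, for some functions $\beta^{sk}$ and $\bar\tau^s$,
\[
E(Y\mid S=s,A,C,Z)=b^s(A,C)+\bar\tau^s(C)+\sum_{k\ne s}\beta^{sk}(C)\Pr(S=k\mid A,C,Z).
\]
The sum includes $k=0$, and they recover the probabilities in it from a parametric model. Note that \eqref{eq:S} excludes any interaction between the ego's latent trait and the alter's observed traits on the log odds scale. A preference for similar partners will typically produce such an interaction.

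From now on we fix $s\geq1$ and $c$, and write $U=U_2$ and $b=b^s(1,c)$. We assume that $\pi_a=\Pr(A=a\mid S=s,C=c)$ is positive for $a=0,1$, and let $P_a$ and $E_a$ denote probability and expectation given $S=s$, $C=c$, $A=a$. A quantity is \emph{identified} under a set of assumptions if it takes the same value in any two data generating processes that satisfy them and give the sampled data the same law. We say that $Z$ is \emph{complete} if, for each $a$ and each square integrable $f$, $E_a\{f(U)\mid Z\}=0$ implies $f(U)=0$ almost surely. Finally, $\N_a$ denotes the linear span of the measures $P_a(U\in\cdot\,,Z\in B)$ as $B$ ranges over measurable sets.

\section{Regression Based Approach}\label{sec:main}

\subsection{Identification}

We begin with the additive model \eqref{eq:Y} and do not assume \eqref{eq:S}--\eqref{eq:shift}.

\begin{assumption}\label{a:res}
Under each $P_a$, the residual $\varepsilon=Y-U-b^s(a,c)-\tau^s(c)$ is independent of $(U,Z)$.
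\end{assumption}

\noindent The residual has mean zero by \eqref{eq:Y}. Its law is otherwise unknown and may depend on $a$, $s$ and $c$.

\begin{assumption}\label{a:tail}
$E_a\exp(|U|^p)<\infty$ for $a=0,1$ and some $p>1$.
\end{assumption}

\noindent Bounded and Gaussian traits qualify. For each $B$ with $P_a(Z\in B)>0$, the transform
\[
M_{a,B}(\zeta)=E_a(e^{\zeta U}\mid Z\in B),\qquad \zeta\in\mathbb C,
\]
is then an entire function. Fix a reference set $B_a$ of positive probability in each group, for instance the whole range of $Z$, and write $M_a=M_{a,B_a}$.

\begin{assumption}\label{a:over}
$\log\{M_1(t)/M_0(t)\}=o(t)$ as $t\to+\infty$.
\end{assumption}

\noindent This is an overlap condition. It holds if the laws of $U$ in the two reference sets have a density ratio bounded above and below, and the bounds need not be known. For bounded $U$, with $B_a$ the whole range, it follows from ordinary positivity, $0<\Pr(A=1\mid U,S=s,C=c)<1$, because $t^{-1}\log M_a(t)$ tends to the upper endpoint of the support.

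Let $\ord_\zeta f$ be the order of a meromorphic function $f$ at $\zeta$. Then $n_a(\zeta)=\min_B\ord_\zeta M_{a,B}$ is the multiplicity of $\zeta$ as a common zero of the transforms in group $a$.

\begin{assumption}\label{a:rel}
$n_0(\zeta)=n_1(\zeta)$ for all $\zeta\in\mathbb C$.
\end{assumption}

\noindent This is the relevance condition for $Z$. It holds if there are no common zeros, that is, if for no $a$ and $\zeta$ does $E_a(e^{\zeta U}\mid Z)$ vanish almost surely. It is therefore implied by completeness, and it is much weaker.

\begin{example}
Let $U$ take values in $\{0,\ldots,K\}$ and let $Z$ be binary. Completeness is impossible if $U$ has three or more support points. The transforms for the two levels of $Z$, however, are polynomials in $e^\zeta$. They share a root only if their resultant vanishes. Hence Assumption \ref{a:rel} holds for Lebesgue almost every choice of the conditional laws of $U$, whatever the value of $K$.
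\end{example}

The following is the main result of the paper.

\begin{proposition}\label{p:main}
Under Model \eqref{eq:Y} and Assumptions \ref{a:nc}--\ref{a:rel}, the contagion effect $b$ is identified from the laws of $(Y,Z)$ under $P_0$ and $P_1$. If $\varepsilon$ is assumed to have the same law in both groups, then Assumption \ref{a:rel} can be omitted, and Assumption \ref{a:tail} can be weakened to $E_ae^{t|U|}<\infty$ for all $t$.
\end{proposition}

In particular, for a bounded trait, positivity and a complete $Z$ are enough in the model with independent residuals, whatever the mechanism that forms ties. Only dyads of type $s$ are used, so the result also applies when a single type of tie is recorded.

The proof has two steps. Within an exposure group, the residual cancels from ratios of characteristic functions across levels of $Z$. These ratios determine the zeros of $M_a$, apart from the common ones. This is the principle behind blind identification of several channels with a common input \citep{xu1995}. The zeros determine $M_1/M_0$ up to the exponential of a polynomial, and overlap then determines the polynomial. The second statement of the proposition needs only a comparison of tails. It is a version of identification at infinity \citep{chamberlain1986,dhault2013} and is close to \citet{wang2024}, except that the outcome itself may be heavy tailed.

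One would like Proposition \ref{p:main} to hold under the mean model \eqref{eq:Y} alone, and for every latent distribution. Both statements are false.

\begin{proposition}\label{p:sharp}
The effect $b$ is not identified if any one of the following changes is made in the first statement of Proposition \ref{p:main}.
\begin{enumerate}
\item[(a)] Assumption \ref{a:res} is omitted, even if $U$ is binary, $Z$ is complete and \eqref{eq:S} holds.
\item[(b)] Assumption \ref{a:tail} is weakened to $E_ae^{\lambda|U|}<\infty$ for a fixed $\lambda>0$, with Assumptions \ref{a:over} and \ref{a:rel} replaced by a bounded density ratio and completeness.
\item[(c)] Assumption \ref{a:over} is replaced by positivity, even if $Z$ is complete.
\item[(d)] Assumption \ref{a:rel} is omitted.
\end{enumerate}
In each case this remains true if $U_2\indep(A,Z)\mid C$ in the population of all pairs.
\end{proposition}

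\noindent By part (b), the range $p>1$ in Assumption \ref{a:tail} cannot be extended to $p=1$.

We next give up additivity, and allow $U$ to be a vector with arbitrary tails. In exchange, we require $\N_0$ and $\N_1$ to be the same finite dimensional space. Section \ref{sec:models} shows that this is natural for low-rank networks. Let $L_a$ be the span of the observed measures $P_a(Y\in\cdot\,,Z\in B)$. Let $\omega_a$ be the smallest measure that dominates $|\nu|$ for every $\nu\in L_a$ with $|\nu|(\mathbb R)\le1$. Put $\Omega_a(y)=\omega_a((-\infty,y])$ and $\Omega_a^-(v)=\inf\{y:\Omega_a(y)\ge v\}$.

\begin{proposition}\label{p:rank}
Suppose that Assumption \ref{a:nc} holds and that $\N_0=\N_1$ has finite, possibly unknown, dimension. Suppose that, for some increasing bijection $T$ of $\mathbb R$, the variables $Y(1)$ and $T\{Y(0)\}$ have the same law given $U$, $S=s$, $C=c$. Then $\omega_0$ and $\omega_1$ are finite measures, and
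\[
T(Y)=\Omega_1^-\{\Omega_0(Y)\}\quad P_0\text{-a.s.},\qquad T^{-1}(Y)=\Omega_0^-\{\Omega_1(Y)\}\quad P_1\text{-a.s.}
\]
The laws of $Y(0)$ and $Y(1)$ given $S=s$, $C=c$ are identified. If they have finite means, the contagion effect equals $\pi_0E_0\{T(Y)-Y\}+\pi_1E_1\{Y-T^{-1}(Y)\}$.
\end{proposition}

The condition on $T$ is a form of rank similarity \citep{chernozhukov2005}, and it covers additive and multiplicative effects. The formula resembles that of \citet{athey2006}, with $\omega_0$ and $\omega_1$ in place of the distributions in an untreated comparison group. The density of $\omega_a$ is the sensitivity function of \citet{langberg2010}. Mixtures whose weights vary with an excluded variable were studied by \citet{henry2014}, who showed that the components are in general only partially identified. Proposition \ref{p:rank} does not need the components.

\subsection{Estimation and Inference}

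We return to Model \eqref{eq:Y} and Assumption \ref{a:res}. The proof of Proposition \ref{p:main} uses analytic continuation and does not suggest a stable estimator. We therefore consider a regression procedure under a quantitative form of relevance and overlap.

Choose a closed linear space of square integrable functions of $Z$ that contains the constants. It may consist of all such functions or be spanned by a few instruments. Let $\|V\|_a$ be the $L^2(P_a)$ norm of the projection of a variable $V$ on this space, and define
\[
r_{a,d}=\min\{\|q(Y)\|_a: q\text{ is a monic polynomial of degree }d\},\qquad r_{a,0}=1.
\]
Write the minimizer as $q_{a,d}(y)=y^d-\theta_{a,d}\,y^{d-1}-\cdots$. Thus $\theta_{a,d}$ is the coefficient of $Y^{d-1}$ in the population two-stage least squares regression of $Y^d$ on $1,Y,\ldots,Y^{d-1}$ in group $a$. Set
\[
b_d=(\theta_{1,d}-\theta_{0,d})/d .
\]
Then $b_1$ is the unadjusted difference in means. With one nonconstant instrument $h(Z)$,
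\[
b_2=\frac12\left[\frac{\cov_1\{Y^2,h(Z)\}}{\cov_1\{Y,h(Z)\}}-\frac{\cov_0\{Y^2,h(Z)\}}{\cov_0\{Y,h(Z)\}}\right].
\]
Polynomials of this kind are familiar from the method of moments for mixtures \citep{lindsay1989}. Call $d\ge1$ \emph{admissible} if $E_aY^{2d}<\infty$ for $a=0,1$ and $r_{0,j}>0$ for all $j<d$.

\begin{assumption}\label{a:comp}
There are constants $0<\lambda\le\Lambda$ such that $\lambda\|f(U)\|_0^2\le\|f(U)\|_1^2\le\Lambda\|f(U)\|_0^2$ for every polynomial $f$ of degree at most $d$. We write $\kappa=\Lambda/\lambda$.
\end{assumption}

\begin{example}\label{ex:comp}
Use all functions of $Z$ as instruments. If $\N_0=\N_1$, the two seminorms vanish on the same polynomials, so Assumption \ref{a:comp} holds for each admissible $d$ with some $\kappa$. This remains true for a finite set of instruments $h_j$ if the measures $E_a\{h_j(Z)1(U\in\cdot)\}$ span $\N_a$.

Alternatively, suppose that the law of $U$ in the stratum depends on $(A,Z)$ only through an unknown index $\xi$, whose density ratio between the groups lies in $[\lambda,\Lambda]$. With all functions of $Z$ as instruments, $\|f(U)\|_a^2=E_a\{m_f(\xi)^2\}$ for a function $m_f$ that does not depend on $a$. The assumption then holds with the same constants for every $d$.
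\end{example}

\begin{proposition}\label{p:tsls}
Under Model \eqref{eq:Y} and Assumptions \ref{a:nc}, \ref{a:res} and \ref{a:comp}, for admissible $d$,
\begin{equation}\label{eq:bound}
|b_d-b|\le\frac{\kappa-1}{2\sqrt\kappa}\cdot\frac{r_{0,d}}{d\,r_{0,d-1}}.
\end{equation}
\begin{enumerate}
\item[(a)] If $\N_0$ has dimension $K$ and $E_aY^{2K}<\infty$ for $a=0,1$, then $r_{0,d}=0$ for some admissible $d\le K$. If Assumption \ref{a:comp} holds at this $d$, then $b_d=b$.
\item[(b)] Suppose that $Y$ has all moments, $E_0e^{t|U|}<\infty$ for all $t$, and Assumption \ref{a:comp} holds for all $d$ with the same $\kappa$. Let $d(m)$ minimize $r_{0,d}/(d\,r_{0,d-1})$ over admissible $d\le m$. Then $b_{d(m)}\to b$ as $m\to\infty$. The error is $O(1/m)$ if $U$ is bounded.
\end{enumerate}
\end{proposition}

The last factor in \eqref{eq:bound} is a function of the observed data law. The bound therefore gives a sensitivity analysis in the single parameter $\kappa$, while parts (a) and (b) do not require $\kappa$ to be known.

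Now suppose that $n$ independent dyads are sampled from the stratum. Let $h=h(Z)$ be a bounded vector of instruments that includes a constant, with $H_a=E_a(hh^T)$ nonsingular.

\begin{algo}[Two-stage estimation with a negative control exposure]\ \\
Step 1. In each exposure group, regress $Y,\ldots,Y^{d-1}$ on $h(Z)$ by least squares.\\
Step 2. In group $a$, regress $Y^d$ on an intercept and the fitted values, and let $\hat\theta_a$ be the last coefficient. Return $\hat b=(\hat\theta_1-\hat\theta_0)/d$.
\end{algo}

Let $X=(1,Y,\ldots,Y^{d-1})^T$ and $G_a=E_a(hX^T)$. Let $\phi_a$ be the last entry of the vector $(G_a^TH_a^{-1}G_a)^{-1}G_a^TH_a^{-1}h\,q_{a,d}(Y)$.

\begin{proposition}\label{p:clt}
Suppose that Model \eqref{eq:Y} and Assumptions \ref{a:nc}, \ref{a:res} and \ref{a:comp} hold for the instruments $h$ at an admissible $d$ with $r_{0,d}=0$. Then $n^{1/2}(\hat b-b)$ converges in distribution to a normal law with mean zero and variance $d^{-2}\sum_{a}E_a(\phi_a^2)/\pi_a$.
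\end{proposition}

With more than $d$ instruments, $r_{0,d}=r_{1,d}=0$ is an overidentifying restriction that can be tested as in \citet{hansen1982}. With exactly $d$ instruments it is automatic, and the whole burden falls on Assumption \ref{a:comp}.

\section{Two Classes of Tie Formation Models}\label{sec:models}

We first consider low-rank networks. Suppose that $U_2$ has law $F$ and is independent of $(U_1,A,Z)$ given $C=c$ in the population of pairs, and that
\[
\Pr(S=s\mid U_1,U_2,A,Z,C=c)=\sum_{k=1}^K\varphi_k(U_1)\chi_k(U_2)
\]
for unknown bounded functions $\varphi_k$ and $\chi_k$. This includes stochastic block models, their degree-corrected and mixed membership versions, and random dot product graphs, however rare ties may be. The measure $P_a(U\in du,Z\in B)$ is proportional to
\[
\sum_kE\{\varphi_k(U_1)1(Z\in B)\mid A=a,C=c\}\,\chi_k(u)F(du).
\]
Suppose that the $K$ functions $E\{\varphi_k(U_1)\mid A=a,C=c,Z\}$ of $Z$ are linearly independent for each $a$. Then the coefficient vectors span $\mathbb R^K$, so $\N_0$ and $\N_1$ both equal the span of the measures $\chi_kF$. This is the condition used in Proposition \ref{p:rank} and Example \ref{ex:comp}. No latent positions need to be estimated, and one tie per person is enough.

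\begin{example}
Let $U_1$ and $U_2$ be uniform on $[-1,1]$, and let the probability of a type $s$ tie be $\rho(1+\eta U_1U_2)$, with $0<\eta<1$ and $\rho$ small. Suppose that $m(a,z)=E(U_1\mid A=a,Z=z)$ varies with $z$. Given $Z=z$, the density of $U$ under $P_a$ is $\{1+\eta m(a,z)u\}/2$, so \eqref{eq:shift} fails. The contrast of mean outcomes at $Z=z$ has bias $\eta\{m(1,z)-m(0,z)\}/3$. However, $E_a(U^2\mid Z)=1/3$. With $\mu_a=E_a(Y-U)$, Assumption \ref{a:res} gives
\[
E_a(Y^2\mid Z)=2\mu_aE_a(Y\mid Z)+1/3+E_a\varepsilon^2-\mu_a^2 .
\]
Hence $\theta_{a,2}=2\mu_a$ and $b_2=\mu_1-\mu_0=b$.
\end{example}

We next consider the logit model of LT. They justify \eqref{eq:mean} by the independence of $U_2$ and $(A,Z)$ in their causal diagram, and we now assume this independence. Set $\alpha^0=\gamma^0=0$.

\begin{proposition}\label{p:logit}
Suppose that \eqref{eq:S} holds, $U_2\indep(A,Z)\mid C$, and $E(e^{t|U_2|}\mid C=c)<\infty$ for all $t$.
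\begin{enumerate}
\item[(a)] Assumption \ref{a:over} holds if each $\gamma^k(a,c,\cdot)$ is bounded on $B_a$.
\item[(b)] If \eqref{eq:shift} holds, then $E_a(U\mid Z=z)$ does not depend on $(a,z)$.
\item[(c)] Let $\gamma^k(a,c,z)=\gamma_0^k(a,c)+\delta^k(c)z$, where the largest of $\delta^0=0,\delta^1,\delta^2,\delta^3$ is attained only once. Suppose that the support of $Z$ under each $P_a$ has a finite accumulation point. Under Model \eqref{eq:Y} and Assumption \ref{a:nc}, the regression $E_a(Y\mid Z=z)$ has a unique real analytic extension $m_a$ to $\mathbb R$, and
\[
b=\lim_{z\to\infty}\{m_1(z)-m_0(z)\}.
\]
If the left side of \eqref{eq:Y} is replaced by its logarithm, then $b=\lim_{z\to\infty}\log\{m_1(z)/m_0(z)\}$.
\end{enumerate}
\end{proposition}

By part (a), overlap is automatic in the logit model when $Z$ is discrete or the $\gamma^k$ are continuous in $z$, since one may take each $B_a$ to be a point or a compact set. By part (b), the location shift condition leaves no homophily bias when the trait is light tailed, whereas Proposition \ref{p:main} allows such bias. Part (c) uses only the conditional mean of the outcome and covers the multiplicative model in Proposition 2 of LT. It needs neither \eqref{eq:shift} nor the probability of forming no tie. Its use of analyticity is in the spirit of \citet{fox2012}.

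\section{Discussion}\label{sec:disc}

We have shown that a single negative control exposure can correct for latent homophily with no model for how ties form. The restrictions fall instead on the outcome and on the latent trait. Our assumptions are therefore not a subset of those of LT, and Proposition \ref{p:sharp}(a) shows that deleting theirs with nothing in return would lose identification. Nor do they contain the double negative control setting of \citet{egami2024}, which leaves the outcome regression unrestricted at the cost of a second control.

Several questions remain. Proposition \ref{p:main} gives no rate of estimation, and our root-$n$ result requires a known order $d$ with $r_{0,d}=0$. We have not determined whether the first statement of Proposition \ref{p:main} extends to traits that have all exponential moments but violate Assumption \ref{a:tail}. Proposition \ref{p:tsls}(b) covers such traits only under further conditions. Binary outcomes are addressed only by Proposition \ref{p:logit}(c). Finally, as LT point out, feedback between the two individuals during follow-up can invalidate the alter's later trait as a negative control. That caution applies here as well.

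\appendix
\section{Appendix}

Under Model \eqref{eq:Y} and Assumptions \ref{a:nc} and \ref{a:res}, the variable $W=Y-U$ is independent of $(U,Z)$ under $P_a$. Its mean is $\mu_a=\tau^s(c)+ab$. We write $\psi_a(t)=E_ae^{itW}$.

\subsection*{Proof of Proposition \ref{p:main}}

We use Hadamard's theorem \citep[Chapter 2]{boas1954}: an entire function of finite order that does not vanish at the origin equals the canonical product of its zeros times the exponential of a polynomial. Let $1/p+1/p'=1$. Young's inequality gives $|\zeta u|\le|u|^p+|\zeta|^{p'}$. By Assumption \ref{a:tail}, each $M_{a,B}$ is therefore entire and bounded by a constant times $\exp(|\zeta|^{p'})$, so it has finite order.

Take two processes that satisfy the assumptions and give the same laws of $(Y,Z)$. Mark the quantities of the second with a star. Computing $E_a(e^{itY}\mid Z\in B)$ in both gives
\begin{equation}\label{eq:cf}
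\psi_a(t)M_{a,B}(it)=\psi_a^*(t)M^*_{a,B}(it)
\end{equation}
for all real $t$ and all $B$ with $P_a(Z\in B)>0$. Choose an interval $I$ around zero on which $\psi_a(t)$, $\psi_a^*(t)$, $M_a(it)$ and $M_a^*(it)$ do not vanish for $a=0,1$. Define the meromorphic function $Q_a=M_a^*/M_a$. Taking $B=B_a$ in \eqref{eq:cf} gives
\begin{equation}\label{eq:Q}
\psi_a(t)/\psi_a^*(t)=Q_a(it),\qquad t\in I.
\end{equation}
Substituting this in \eqref{eq:cf} shows that $M^*_{a,B}=Q_aM_{a,B}$ on the segment $iI$, and hence on $\mathbb C$ by the identity theorem. Take orders at a point $\zeta$ and minimize over $B$. As $Q_a$ does not depend on $B$,
\[
\ord_\zeta Q_a=n_a^*(\zeta)-n_a(\zeta).
\]
By Assumption \ref{a:rel}, the right side is the same for $a=0$ and $a=1$. Thus
\[
\frac{Q_1}{Q_0}=\frac{M_1^*M_0}{M_1M_0^*}
\]
has neither zeros nor poles. The numerator and denominator are entire functions of finite order, equal to one at the origin, with the same zeros and multiplicities. By Hadamard's theorem, $Q_1/Q_0=e^g$ for a polynomial $g$, and we may take $g(0)=0$. The quotient is positive on the real line, so $g$ is real there by continuity. Assumption \ref{a:over}, applied to both processes, gives
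\[
g(t)=\log\frac{M_1^*(t)}{M_0^*(t)}-\log\frac{M_1(t)}{M_0(t)}=o(t),\qquad t\to+\infty.
\]
Hence $g=0$ and $Q_1=Q_0$. By \eqref{eq:Q}, $\psi_1\psi_0^*=\psi_1^*\psi_0$ on $I$. Differentiating at zero yields $\mu_1+\mu_0^*=\mu_1^*+\mu_0$, that is, $b=b^*$.

For the second statement, $M_0$ and $M_1$ are still entire, and $\psi_1(t)=e^{itb}\psi_0(t)$. For $t$ near zero, the observed ratio $E_1(e^{itY}\mid Z\in B_1)/E_0(e^{itY}\mid Z\in B_0)$ therefore equals $R(it)$, where $R(\zeta)=e^{b\zeta}M_1(\zeta)/M_0(\zeta)$. The identity theorem shows that $R$ is identified. By Assumption \ref{a:over}, $b=\lim_{t\to+\infty}t^{-1}\log R(t)$. \qed

\subsection*{Proof of Proposition \ref{p:sharp}}

The examples have no covariates, and in each of them $U$ is independent of $(A,Z)$ in the population.

(a) Let $U$ be Bernoulli$(1/2)$ and let $Z$ be binary. In \eqref{eq:S}, take $\alpha^s=\log4$ and $\gamma^s=\log\{g(A,Z)/3\}$ for $s=1,2,3$. Given $S=s$, $A=a$, $Z=z$, the odds of $U=1$ are $4\{1+g(a,z)\}/\{1+4g(a,z)\}$. By choosing $g(a,z)>0$, we can therefore give $w(a,z)=P_a(U=1\mid Z=z)$ any value in $(1/2,4/5)$. For $b\in[0,0.05]$, take $w(a,z)=0.6+0.1z-ab$. Let $Y(a)$ take values in $\{-2,2\}$, with conditional mean $U+ab$ given $(U,A,Z,S)$. Choose the population law of $(A,Z)$ proportional to $1/\Pr(S\ge1\mid A,Z)$.

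In the sample, $(A,Z,S)$ is uniform, and $Y$ has conditional mean $0.6+0.1Z$, which determines its conditional law. So the law of the data does not depend on $b$. Model \eqref{eq:Y} and Assumptions \ref{a:nc}, \ref{a:tail} and \ref{a:over} hold. The control is complete because $w(a,0)\ne w(a,1)$.

The remaining parts use a common construction. Suppose that laws $\nu_{a,z}$ have uniformly bounded densities with respect to a probability measure $F$. Draw $U$ from $F$ independently of $(A,Z)$, and set $\Pr(S=s\mid U,A,Z)=\eta\,(d\nu_{A,Z}/dF)(U)$ for $s=1,2,3$ and a small $\eta>0$. In the sample, $(A,Z)$ then keeps its population law, $S$ is uniform and independent of $(U,A,Z)$, and $U$ has conditional law $\nu_{A,Z}$.

(b) Let $A$ and $Z$ be independent, with $Z$ giving positive mass to every positive integer. Let $I_1,I_2,\ldots$ list the bounded intervals with rational endpoints. Let $F$ be the Laplace law with rate $\lambda+1$, and let $g$ be its density. Let $V_z$ have density proportional to $(1+1_{I_z})g$. For $\delta\in\mathbb R$, take $\nu_{a,z}$ to be the law of $V_z+a\delta$. Set $Y(a)=U-a\delta+N$, with $N$ an independent standard normal variable.

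The law of the data does not depend on $\delta$, while $b=-\delta$. The moment condition holds, and the laws $\nu_{a,z}$ have uniformly bounded density ratios. For completeness of $Z$, suppose that $\int f(v+a\delta)\{1+1_{I_z}(v)\}g(v)\,dv=0$ for all $z$. Shrinking the intervals shows that $f(v+a\delta)g(v)$ has total integral zero. It then has integral zero over every $I_z$, so $f=0$ almost everywhere.

(c) Repeat (b) with $g$ the standard normal density, keeping $F$ a Laplace law. Assumption \ref{a:tail}, positivity and completeness hold for every $\delta$.

(d) Let $F$ be Bernoulli$(1/2)$ and let $\nu_{a,z}$ be Bernoulli$(w_a)$. Set $Y(a)=U+N_a$, where $N_a$ is an independent Bernoulli$(w_{1-a})$ variable. Model \eqref{eq:Y} and Assumptions \ref{a:nc}--\ref{a:over} hold with $b=w_0-w_1$. In both groups, $Y$ is the sum of independent Bernoulli$(w_0)$ and Bernoulli$(w_1)$ variables. Thus $(w_0,w_1)=(1/3,2/3)$ and $(2/3,1/3)$ give the same data law and opposite effects. \qed

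\subsection*{Proof of Proposition \ref{p:rank}}

Let $J_a(\cdot\mid u)$ be the law of $Y(a)$ given $U=u$, $S=s$, $C=c$. By Assumption \ref{a:nc},
\[
L_a=\Big\{\int J_a(\cdot\mid u)\,\nu(du):\nu\in\N_a\Big\}.
\]
Write $T_\#$ for the image of a measure under $T$. Since $J_1=T_\#J_0$ and $\N_1=\N_0$, we have $L_1=T_\#L_0$, and both spaces are finite dimensional.

Every element of $L_a$ has a density with respect to $P_a(Y\in\cdot)$. Let $f$ be the vector of densities of a basis. The set $D=\{v:E_a|v^Tf(Y)|\le1\}$ is compact, so $\max_{v\in D}|v^Tf(y)|$ is integrable. This maximum is also the supremum over a countable dense subset of $D$. It is therefore the density of the smallest measure dominating all the $|\nu|$ in the definition of $\omega_a$. Hence $\omega_a$ exists and is finite. It dominates $P_a(Y\in\cdot)$, which belongs to the unit ball of $L_a$.

The map $T$ is a homeomorphism, so $T_\#$ is a bijection on finite signed measures that preserves order and total variation. It follows that $\omega_1=T_\#\omega_0$, that is, $\Omega_1\{T(y)\}=\Omega_0(y)$. For any finite measure, the generalized inverse satisfies $\Omega^-\{\Omega(y)\}=y$ almost everywhere with respect to that measure. Applying this to $\omega_1$ gives $T(y)=\Omega_1^-\{\Omega_0(y)\}$ for $\omega_0$-almost every $y$. The formula for $T^{-1}$ follows by symmetry.

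Finally, by Assumption \ref{a:nc}, the law of $Y(1)$ under $P_0$ is $\int J_1(\cdot\mid u)P_0(U\in du)$, which is the law of $T(Y)$ under $P_0$. Likewise, $Y(0)$ has the law of $T^{-1}(Y)$ under $P_1$. Averaging over the two groups proves the remaining claims. \qed

\subsection*{Proof of Proposition \ref{p:tsls}}

Because $U$ and $W$ are independent and $E_aY^{2d}<\infty$, both have finite moments of order $2d$. For a polynomial $q$ of degree at most $d$, define $(\mathcal C_aq)(u)=E_aq(u+W)$. Then $E_a\{q(Y)\mid U,Z\}=(\mathcal C_aq)(U)$, so $\|q(Y)\|_a=\|(\mathcal C_aq)(U)\|_a$. The linear map $\mathcal C_a$ preserves degrees and leading coefficients, and so permutes the monic polynomials of each degree. Consequently $r_{a,j}$ is also the minimum of $\|f(U)\|_a$ over monic $f$ of degree $j\le d$.

Abbreviate $\|f(U)\|_a$ to $\|f\|_a$, and let $\langle\cdot,\cdot\rangle_a$ be the associated bilinear form. By admissibility and Assumption \ref{a:comp}, both seminorms are norms on the polynomials of degree less than $d$. The minimizers of degree $d$ are therefore unique, and they are
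\[
f_a(u)=(\mathcal C_aq_{a,d})(u)=u^d-(\theta_{a,d}-d\mu_a)u^{d-1}-\cdots.
\]
The difference $e=f_1-f_0$ has degree at most $d-1$, and its coefficient of $u^{d-1}$ is $-d(b_d-b)$. Hence
\begin{equation}\label{eq:low}
\|e\|_0\ge d\,|b_d-b|\,r_{0,d-1}.
\end{equation}
The normal equations give $\langle f_a,e\rangle_a=0$ for $a=0,1$. It follows that $\langle f_1,e\rangle_0=\|e\|_0^2$ and $\|f_1\|_0^2=r_{0,d}^2+\|e\|_0^2$.

The next step is the argument behind Wielandt's inequality. The symmetric form $\Gamma=\langle\cdot,\cdot\rangle_1-\frac12(\Lambda+\lambda)\langle\cdot,\cdot\rangle_0$ satisfies $|\Gamma(f,f)|\le\frac12(\Lambda-\lambda)\|f\|_0^2$. By polarization, $|\Gamma(f,g)|\le\frac12(\Lambda-\lambda)\|f\|_0\|g\|_0$. Since $\Gamma(f_1,e)=-\frac12(\Lambda+\lambda)\|e\|_0^2$, we obtain
\[
\|e\|_0^2\le\Big(\frac{\kappa-1}{\kappa+1}\Big)^2\big(r_{0,d}^2+\|e\|_0^2\big),
\qquad\text{that is,}\qquad
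\|e\|_0\le\frac{\kappa-1}{2\sqrt\kappa}\,r_{0,d}.
\]
Together with \eqref{eq:low}, this proves \eqref{eq:bound}.

(a) The polynomials of degree at most $K$ form a space of dimension $K+1$. Some nonzero $f$ among them thus integrates to zero against every element of $\N_0$, and then $E_0\{f(U)\mid Z\}=0$. So $r_{0,j}=0$ for some $1\le j\le K$. The least such $j$ is admissible, and \eqref{eq:bound} applies.

(b) If some $r_{0,j}$ is zero, the minimized ratio is zero for all large $m$. Otherwise every $d$ is admissible, and telescoping gives
\[
\min_{d\le m}\frac{r_{0,d}}{d\,r_{0,d-1}}\le\Big(\frac{r_{0,m}}{m!}\Big)^{1/m}.
\]
For every $t>0$, we have $r_{0,m}^2\le E_0U^{2m}\le(2m)!\,t^{-2m}E_0e^{t|U|}$, and $(2m)!\le4^m(m!)^2$. The right side of the display thus has limit superior at most $2/t$, and so tends to zero. If $|U|\le\ell$, then $r_{0,m}\le\ell^m$, and $(m!)^{1/m}\ge m/3$ bounds the right side by $3\ell/m$. Now apply \eqref{eq:bound}. \qed

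\subsection*{Proof of Proposition \ref{p:clt}}

The preceding proof shows that $b_d=b$ and $r_{1,d}=0$. Hence $E_a\{h\,q_{a,d}(Y)\}=0$ in both groups. For $v\ne0$, we have $v^TG_a^TH_a^{-1}G_av=\|v^TX\|_a^2>0$. With hats denoting sample averages over the $n_a$ dyads in group $a$, the difference $\hat\theta_a-\theta_{a,d}$ is the last entry of
\[
(\hat G_a^T\hat H_a^{-1}\hat G_a)^{-1}\hat G_a^T\hat H_a^{-1}\ \frac1{n_a}\sum_{i:A_i=a}h(Z_i)\,q_{a,d}(Y_i).
\]
The summands have mean zero and finite variance, $n_a/n\to\pi_a$, and the two groups are independent given the exposures. The law of large numbers, the central limit theorem and Slutsky's lemma give the result. \qed

\subsection*{Proof of Proposition \ref{p:logit}}

Let $F$ be the law of $U_2$ given $C=c$, and put $D_{a,z}(u)=\sum_{k=0}^3\exp\{\alpha^ku+\gamma^k(a,c,z)\}$. By Bayes' rule, the law $\nu_{a,z}$ of $U$ under $P_a$ given $Z=z$ is proportional to $e^{\alpha^su}F(du)/D_{a,z}(u)$.

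(a) Let $\Delta=\max_k|\gamma^k(a,c,z)-\gamma^k(a',c,z')|$. The ratio $D_{a,z}/D_{a',z'}$ lies in $[e^{-\Delta},e^{\Delta}]$, so $d\nu_{a,z}/d\nu_{a',z'}$ lies in $[e^{-2\Delta},e^{2\Delta}]$. If $\Delta$ is bounded over the reference sets, averaging over them shows that $M_1/M_0$ is bounded above and below on the real line.

(b) Under \eqref{eq:shift}, for almost all pairs of values, $\nu_{a,z}$ is the translate of $\nu_{a',z'}$ by some $\delta$. Their moment generating functions are finite and have ratio $e^{t\delta}$. This ratio is bounded by $e^{2\Delta}$ for all real $t$, so $\delta=0$.

(c) For $f(u)$ equal to $1$, $u$ or $e^u$, let $I_a(f,z)=\int f(u)e^{\alpha^su}D_{a,z}(u)^{-1}F(du)$. Consider complex $z$ with $|\delta^k\operatorname{Im}z|<\pi/3$ for all $k$. Every term of $D_{a,z}(u)$ then has positive real part, and the term $k=0$ equals one, so $|D_{a,z}(u)|\ge1$. By the moment condition, $I_a(f,\cdot)$ is holomorphic in this strip. Therefore
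\[
m_a(z)=\tau^s(c)+ab+I_a(u,z)/I_a(1,z)
\]
is a real analytic version of the regression. Two such versions agree on the support of $Z$ by continuity, and hence on $\mathbb R$ by the identity theorem.

Let $k^*$ be the index of the largest slope. As $z\to\infty$, the function $D_{a,z}(u)\exp\{-\gamma^{k^*}(a,c,z)\}$ decreases to $\exp(\alpha^{k^*}u)$. By dominated convergence,
\[
\frac{I_a(f,z)}{I_a(1,z)}\ \longrightarrow\ \frac{\int f(u)\exp\{(\alpha^s-\alpha^{k^*})u\}F(du)}{\int\exp\{(\alpha^s-\alpha^{k^*})u\}F(du)},
\]
which does not depend on $a$. Taking $f(u)=u$ proves the additive case. In the multiplicative case, $m_a(z)=\exp\{\tau^s(c)+ab\}I_a(e^u,z)/I_a(1,z)$, and the same argument applies with $f(u)=e^u$. \qed

\end{document}
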